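\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cay}{Cay}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xx}{\mathbf{x}}

\begin{document}

\title[All minimal growth rates of harmonic functions]{All minimal growth rates of harmonic functions, and their dependence on the generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the functions $f$ for which some Cayley graph has a nonconstant harmonic function of growth $O(f)$ and none of growth $o(f)$. They are exactly those with $\liminf f(n)>0$ and $\liminf f(n)/n<\infty$. For a large class of regular $f$, including all powers $n^\alpha$ with $0<\alpha<1$, the lower bound holds at every scale. We also show that the minimal growth is not an invariant of the group: a change of generators can lower its exponent from $1$ to $\frac12+\eps$. All the groups are solvable.
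\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite symmetric generating set $S$, and let $|g|$ be the word length. A function $h:G\to\mathbb R$ is harmonic if $h(g)$ is the mean of $h(gs)$ over $s\in S$, for every $g$. Write $M_h(n)=\max_{|g|\le n}|h(g)|$. How slowly can $M_h$ grow when $h$ is not constant? It can be bounded precisely when the random walk has positive asymptotic entropy \cite{KV}. At the other end, every infinite Cayley graph has a nonconstant Lipschitz harmonic function \cite{K,ST}, so the answer is never more than linear.

Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY} showed that the answer is $n$ for $\Z/2\wr\Z$ and $\log n$ for $\Z/2\wr\Z^2$. Amir and Kozma \cite{AK} realised every $f\to\infty$ with $xf'(x)$ decreasing, which covers the regular rates up to $\log n$. Brieussel and Zheng announced in \cite{BZa} a relation between minimal growth and the speed of the random walk on their diagonal products, and noted in \cite[Remark 3.5]{BZb} that these groups can have sublinear harmonic functions; we know of no written account. Our first result gives the theorem of \cite{AK} for every function for which it could hold, with no regularity assumption.

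\begin{thm}\label{t:all}
Let $f:\N\to(0,\infty)$. There is a Cayley graph $\Cay(G;S)$ on which
\begin{enumerate}
\item some nonconstant harmonic function satisfies $h(g)=O(f(|g|))$, and
\item every harmonic function with $h(g)=o(f(|g|))$ is constant,
\end{enumerate}
if and only if $\liminf f(n)>0$ and $\liminf f(n)/n<\infty$. In that case $G$ may be taken solvable of derived length at most $3$, and such that (1) and (2) hold for every $S$.
\end{thm}

Clause (2) bounds $M_h$ from below only along a subsequence. For regular $f$ we obtain a bound at all scales, that is, harmonic growth $f$ in the sense of \cite{BDKY}. Recall that $f$ is regularly varying of index $\alpha$ if $f(\lambda x)/f(x)\to\lambda^\alpha$ for all $\lambda>0$, and slowly varying if this holds with $\alpha=0$.

\begin{thm}\label{t:regular}
Let $f:[1,\infty)\to(0,\infty)$ be nondecreasing and unbounded, and assume one of the following.
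\begin{enumerate}
\item[(a)] $f$ is regularly varying of index $\alpha\in(0,1)$.
\item[(b)] $f$ is slowly varying, and $f(x^2)\le f(x)^K$ for some $K$ and all large $x$.
\item[(c)] $f(x)=x/\ell(x)$, where $\ell\ge1$ is nondecreasing and $\ell(x\ell(x))\le C\ell(x)$.
\end{enumerate}
Then there is a finitely generated solvable group, of derived length at most $3$, on each of whose Cayley graphs the following holds. Some nonconstant harmonic function has $M_h\le Cf$, and every nonconstant harmonic function has $M_h(n)\ge c_hf(n)$ for all large $n$.
\end{thm}

Examples are $n^\alpha$, $\exp(\log^\alpha n)$, $\log^\beta n$ and $n/\log^\beta n$, for $0<\alpha<1$ and $\beta>0$. Case (b) contains all the functions treated in \cite{AK}.

Amir and Kozma left open whether the minimal growth rate is a property of the group alone; a closely related question appears in \cite{BDKY}. It is not, even at the level of exponents.

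\begin{thm}\label{t:gen}
For every $\psi(n)\to\infty$ there is a solvable group $G$ of derived length at most $3$, with finite symmetric generating sets $S$ and $S_\eps$, $\eps>0$, such that
\begin{enumerate}
\item on $\Cay(G;S)$ every harmonic function with $M_h(n)=O(n/\psi(n))$ is constant;
\item on $\Cay(G;S_\eps)$ some nonconstant harmonic function has $M_h(n)=O(n^{1/2+\eps})$.
\end{enumerate}
\end{thm}

We do not decide whether the Liouville property, or the absence of all sublinear harmonic functions, can depend on the generators. Nor do we know whether Theorem \ref{t:regular} holds for every concave $f$.

As in \cite{AK}, we use a permutational wreath product $\Z/2\wr_X\Gamma$, and the growth rate is an electrical resistance in $X$. Our $\Gamma$ is always the ordinary lamplighter group; its Schreier graphs include homogeneous analogues of the trees of \cite{AK} and the bubble graphs of \cite{KoV}. The difficulty above $\log n$ is that a walk which travels distance $r$ in $X$ travels much further in the group, since it lights many lamps. We therefore sort the lamps into columns. Either some iterated difference of $h$ depends on only finitely many columns, and the other lamps can be ignored, or there are nonzero differences involving arbitrarily many columns, and these are forced to grow fast. Near linear growth we turn the extra length to our advantage, by building harmonic functions which are small unless many lamps are lit. The same idea, applied to a walk conditioned to stay in a quadrant, gives Theorem \ref{t:gen}: the exponent of the quadrant depends on the covariance of the steps.

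\section{Preliminaries}

\subsection{Random walk preliminaries}
A probability measure $\mu$ on a group is \emph{admissible} if it is symmetric and its support is finite and generating. We write $Ph(g)=\sum_s\mu(s)h(gs)$, call $h$ harmonic if $Ph=h$, and denote the random walk by $R_k$. Constants $C,c>0$ may depend on $\mu$ and vary between occurrences, and $A\approx B$ means $cB\le A\le CB$.

A $\mu$-harmonic function is also harmonic for $(\frac12\delta_1+\frac12\mu)^{*j}$. The converse holds for functions of polynomial growth. Indeed, $1-(\frac{1+z}2)^j=(1-z)p(z)$, where $p$ has no zeros in the closed unit disc, so the Taylor coefficients of $1/p$ decay exponentially. Outside \S\ref{s:gen} we may therefore assume that $\supp\mu$ contains the identity and a given finite generating set.

If the group acts transitively on $X$ from the right, then $\xi.R_k$ is the random walk on the network $X$ with conductances $\mu\{s:\xi.s=\xi'\}$. We use standard facts on effective resistance, see \cite[Chapters 2 and 9]{LP}. For the walk from $\xi$, the expected number of visits to $\xi$ before hitting $A$ is $\Res(\xi,A)$, and the probability of hitting $A$ before returning is $1/\Res(\xi,A)$. Resistance satisfies the triangle inequality. Changing the admissible measure changes resistances by a bounded factor, uniformly over all actions of the group. In a recurrent network the voltage $U$ of a unit current is bounded, and reciprocity and the maximum principle give
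\begin{equation}\label{e:volt}
|U(\xi)-U(\xi')|\le\Res(\xi,\xi').
\end{equation}
Suppose that each visit to $\xi'$ is declared successful with conditional probability $\theta$ given the past. Applying \eqref{e:volt} to the current from $\xi'$ to $A$ gives
\begin{equation}\label{e:hit}
\PP_\xi(\text{hit $A$ before a successful visit to }\xi')\le\frac{\Res(\xi,\xi')+1/\theta}{\Res(\xi',A)}.
\end{equation}
In particular, for an admissible walk on $\Z$ and fixed $\theta$,
\begin{equation}\label{e:ruin}
\PP_y(\text{reach distance $L$ from $y'$ before a successful visit to }y')\le C\frac{|y-y'|+1}{L},
\end{equation}
and an excursion from $0$ reaches distance $L$ with probability at most $C/L$.

\subsection{Group preliminaries}
For a right action of $\Gamma$ on $X$, the group $\Z/2\wr_X\Gamma$ consists of the pairs $(\omega,\gamma)$, where $\omega:X\to\Z/2$ is finitely supported and $\gamma\in\Gamma$, with
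\[
(\omega,\gamma)(\omega',\gamma')=(\omega+\omega'(\cdot\,.\gamma),\gamma\gamma').
\]
It acts on $X$ through $\Gamma$. We call the points of $X$ \emph{lamps}, and write $\delta_v$ for the element with only the lamp $v$ lit and $\gamma=1$. Left multiplication by $\delta_v$ switches the lamp $v$. Since $g^{-1}\delta_vg=\delta_{v.g}$, the centraliser of $\delta_v$ is the stabiliser of $v$.

From now on $\Gamma=\Z/2\wr\Z$, with $(\eta,x)(\eta',x')=(\eta+\eta'(\cdot-x),x+x')$. To keep the two kinds of configuration apart, we call $\eta$ the \emph{tape}. We call $x$ the \emph{position}.

\section{Schreier graphs of the lamplighter group}

Fix a nonempty $B\subset\{1,2,\dots\}$. Let $V$ be the vector space over $\Z/2$ with basis $(e_b)_{b\in B}$; its elements are called \emph{patterns}. Let $V_r$ be the span of $\{e_b:b\le r\}$, and put
\[
D(r)=|V_r|,\qquad \rho(r)=\int_0^r\frac{dx}{D(x)}.
\]
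Then $\rho$ is concave, $r/D(r)\le\rho(r)\le r$, and
\begin{equation}\label{e:rho}
\rho(r')\le\rho(r)+r'/D(r)\qquad\text{for all }r,r'.
\end{equation}

\begin{defn}
Let $\Gamma$ act on $X=V\times\Z$ by
\[
(w,z).(\eta,x)=\Big(w+\sum_{b\in B}\eta(b-z)e_b,\ z+x\Big).
\]
Put $o=(0,0)$ and $W_B=\Z/2\wr_X\Gamma$. The lamp $(w,-y)$ is said to have pattern $w$ and to lie in \emph{column} $y$.
\end{defn}

The group $W_B$ is solvable of derived length at most $3$. Its standard generators $t^{\pm1}$, $a$ and $\sigma=\delta_o$ act by right multiplication as follows: $t$ increases the position $x$ by one, $a$ flips the tape at $x$, and $\sigma$ switches the \emph{current lamp} $o.g^{-1}$. This is the lamp in column $x$ with pattern $\sum_b\eta(x+b)e_b$. Lengths refer to these generators unless stated otherwise.

Let $\Omega_r$ be the set of elements that can be reached from the identity, using the standard generators, with the position staying in $[-r,r]$. Their tapes and lit columns are contained in $[-r,r]$, and their lit patterns in $V_{2r}$. So $\Omega_r$ is finite. It is invariant under left multiplication by $\Omega_r\cap\ker x$. Fix $\kappa$ with $\supp\mu\subset\Omega_\kappa$; a step then alters the tape and the columns only within distance $\kappa$ of the position. Call $g\in\Omega_r$ \emph{interior} if $|x(g)|\le r-\kappa$. Write $x_k=x(R_k)$ and $\tau_r=\min\{k:|x_k|>r-\kappa\}$. A walk started in $\Omega_r$ stays there up to and including time $\tau_r$. We use the same notation in quotients of $W_B$ on which $x$ is defined.

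\begin{lem}\label{l:length}
Let $r\ge2$ and $g\in\Omega_r$.
\begin{enumerate}
\item $|g|\le CrD(2r)\log(rD(2r))$.
\item If the lit lamps of $g$ lie in $m\ge1$ columns, then $|g|\le CmD(2r)\rho(2r)$.
\item $|g|\le C'r$, where $C'$ depends only on the set $B\cap[1,2r]$.
\end{enumerate}
\end{lem}

\begin{proof}
The tape and the position cost $Cr$, so we need only produce the lamps. At most $(2r+1)D(2r)$ lamps can be lit in $\Omega_r$. A uniformly random tape on $[-r,r]$ displays the pattern of a given one, at its column, with probability at least $1/D(2r)$. Hence some $CD(2r)\log(rD(2r))$ tapes display them all. Writing one tape, sweeping over the columns and erasing the tape costs $Cr$. This proves (1).

Let $b_1<\dots<b_d$ be the elements of $B\cap[1,2r]$. The cyclic Gray code runs through $V_{2r}$ flipping the $k$th coordinate at most $2^{d-k+1}$ times. From a fixed column such a flip costs $2b_k+1$ steps. So any configuration in one column can be produced, starting and ending there, in $C+CD(2r)\sum_kb_k2^{-k}$ steps. This gives (3). It also gives (2), because
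\[
\sum_kb_k2^{-k}=\int_0^{2r}\sum_{k:\,b_k>x}2^{-k}\,dx\le\rho(2r)
\]
and $2r\le D(2r)\rho(2r)$.
\end{proof}

Let $\|(w,z)\|$ be the least $r\ge|z|$ with $w\in V_r$. Note that $\|o.g\|\le|g|$.

\begin{lem}\label{l:res}
For $r\ge1$ we have $\Res(o,\{\|\xi\|\ge r\})\approx\rho(r)$, and $\Res(o,(w,z))\le C(\rho(r)+|z|)$ for all $w\in V_r$. For the standard generators the constants are absolute.
\end{lem}

\begin{proof}
We may use the standard generators and take $r$ integral. The edges are $(w,z)\sim(w,z+1)$ and $(w,b)\sim(w+e_b,b)$ for $b\in B$. Exactly $2D(j)$ of them join a vertex of norm $j$ to one of norm $j+1$, and the others preserve the norm. The Nash-Williams inequality gives the lower bound.

Now send a unit flow to the right from $(w,0)$, where $w\in V_r$, and at each $b\in B\cap[1,r]$ send half of it across the edges in direction $e_b$. It ends uniformly distributed on $V_r\times\{r\}$ and has energy at most $C(\rho(r)+1)\le C\rho(r)$. Taking $w=0$ gives the first upper bound. Subtracting the flows for $0$ and for $w$ gives the second.
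\end{proof}

Let $\Lambda=\{2,3,4,6,8,12,\dots\}$ be the set of numbers $2\cdot2^i$ and $3\cdot2^i$. If $B\subset\Lambda$ then $D(2r)\le4D(r)$. The next lemma adapts \cite[Lemma 1]{AK} to arbitrary generators.

\begin{lem}\label{l:exist}
If $B\subset\Lambda$ is infinite and $\rho$ is unbounded, then $W_B$ has a nonconstant harmonic function with $M_h(n)\le C\rho(n)$.
\end{lem}

\begin{proof}
Let $W_B$ act on $Y=\{\pm1\}\times X$ by $(\epsilon,\xi).(\omega,\gamma)=((-1)^{\omega(\xi)}\epsilon,\xi.\gamma)$. The network $Y$ is recurrent by Lemma \ref{l:res}, and only finitely many edges join its two sheets. For $j\in B$ let $U_j$ be the voltage of the unit current from $(1,e_j,0)$ to $(-1,e_j,0)$, normalised to vanish at $(1,o)$. By \eqref{e:volt} and Lemma \ref{l:res}, $|U_j(\pm1,w,0)|\le C\rho(r)$ for $w\in V_r$.

Start the walk at $(\epsilon,w,z)$ with $\|(w,z)\|\le n$, and stop it when its last coordinate is $0$. Until then $U_j$ is a bounded martingale. By \eqref{e:ruin}, a coordinate $b>n$ of the pattern is changed with probability at most $Cn/b$. Thus
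\[
|U_j(\epsilon,w,z)|\le C\rho(n)+Cn\sum_{b\in B,\,b>n}\frac{\rho(b)}b.
\]
Let $b(x)$ be the first element of $B$ after $x$. Since $B\subset\Lambda$, we have $\sum_{b>x}1/b\le C/b(x)$. So the last sum is at most
\[
\frac{C\rho(n)}n+C\int_n^\infty\frac{dx}{b(x)D(x)}\le\frac{C\rho(n)}n+\frac C{D(n)}\le\frac{C\rho(n)}n;
\]
here we used that $1/b(x)$ has integral at most $1$ over each gap of $B$, while $D$ doubles from one gap to the next.

Hence a subsequence of the $U_j$ converges pointwise to a harmonic function $U$ with $|U(\epsilon,\xi)|\le C\rho(n)$ for $\|\xi\|\le n$. It has unit flux between the sheets, so it is not constant. Take $h(g)=U((1,o).g)$.
\end{proof}

Our lower bounds start from an analytic form of the coupling argument of \cite{BDKY}. Related arguments appear in \cite[\S3]{BZb} and, for bounded functions and recurrent centralisers, in \cite{Go}. For an involution $\iota$, call $u$ \emph{$\iota$-odd} if $u(\iota g)=-u(g)$. If $h$ is harmonic, then $\partial_\iota h(g)=h(\iota g)-h(g)$ is harmonic and $\iota$-odd.

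\begin{lem}\label{l:odd}
Let $G$ be a quotient of $W_B$ on which $x$ is defined, and let $\iota\in G$ be an involution whose centraliser $Z$ lies in $\ker x$. Let $p_r$ be the probability that the walk from the identity does not return to $Z$ before $\tau_r$. Fix $g_0\in G$, and let $r$ be large. If $u:\Omega_r\to[-A,A]$ is $\iota$-odd and harmonic at the interior points, then
\[
|u|\le CAp_r\quad\text{on }Zg_0\cap\Omega_r,
\]
where $C$ does not depend on $u$ or $r$. Further, $p_r\le C/\rho(r)$ if $G=W_B$ and $\iota=\delta_v$, and $p_r\le C/r$ if $Z$ has finite index in $\ker x$.
\end{lem}

\begin{proof}
Let $\varphi(g)$ be the probability that the walk from $g$ does not hit $Z$ before $\tau_r$. It is left $Z$-invariant, vanishes on $Z$, and satisfies $P\varphi=\varphi+p_r\mathbf 1_Z$ at interior points. Let $m$ be the maximum of $|u|$ on $Z\cap\Omega_r$. By oddness, $m=u(z)$ for some $z\in Z\cap\Omega_r$. Optional stopping gives $|u|\le m+A\varphi$.

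The function $F=m+A\varphi-u$ is therefore nonnegative, and $PF\le F+Ap_r$. So $F(gs)\le C(F(g)+Ap_r)$ for interior $g$ and $s\in\supp\mu$. We have $F(z)=0$ and $F(z\iota)=F(\iota z)=2m$. Following a fixed word for $\iota$ gives $m\le CAp_r$. The same argument for $\varphi$, along a word for $g_0$, gives $\varphi(g_0)\le Cp_r$. The first claim follows.

If $\iota=\delta_v$ then $p_r\le1/\Res(v,\{\|\xi\|\ge r/2\})\le C/\rho(r)$, by Lemma \ref{l:res} and the triangle inequality. If $Z$ has finite index in $\ker x$, then the number of excursions of $x_k$ from $0$ before the return to $Z$ has finite mean. Each of them leaves $[-r+\kappa,r-\kappa]$ with probability at most $C/r$.
\end{proof}

Recording only the tape, the position and the parity of each column maps $W_B$ onto $(\Z/2)^2\wr\Z$, and further onto $\Gamma$. The first half of the next lemma is essentially \cite[Theorem 1]{BDKY}.

\begin{lem}\label{l:first}
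Let $h$ be nonconstant and harmonic, and let $r$ be large. On $(\Z/2)^2\wr\Z$, and hence on $\Gamma$, we have $\max_{\Omega_r}|h|\ge c_hr$ and $M_h(r)\ge c_hr$. On $W_B$ we have $\max_{\Omega_r}|h|\ge c_h\rho(r)$.
\end{lem}

\begin{proof}
In $(\Z/2)^2\wr\Z$ the elements of $\Omega_r$ have length at most $Cr$, and each $\iota\ne1$ in $\ker x$ has centraliser $\ker x$. If some $\partial_\iota h$ is nonzero, apply Lemma \ref{l:odd} to it. Otherwise $h$ is a harmonic function on $\Z$. It solves a linear recurrence whose only characteristic root of modulus one is a double root at $1$, so it grows at least linearly. On $W_B$, either Lemma \ref{l:odd} applies to some nonzero $\partial_{\delta_v}h$, or $h$ is a function on $\Gamma$.
\end{proof}

Finally we need to know that the walk lights many lamps. Suppose that $\mu\ge\theta\,\mathbf u_\sigma*\mu'$, where $\theta>0$, $\mathbf u_\sigma$ is uniform on $\{1,\sigma\}$ and $\mu'$ is a probability measure. Then each step, with probability $\theta$, begins by switching the current lamp according to a fair coin. We say that this lamp is \emph{marked}. Given everything except the outcomes of these coins, the states of the marked lamps are independent and uniform. Let $\mathcal M_r$ be the number of distinct lamps marked before the first time that $|x_k-x_0|\ge r$.

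\begin{lem}\label{l:mark}
Let $r\ge2$ be even.
\begin{enumerate}
\item $\PP(\mathcal M_r<\eps^2r^2/\rho(r))\le C\eps$ for all $\eps\ge1/r$.
\item If $B$ is finite, then $\PP(\mathcal M_r<r|V|/4)\le C|V|\max B/r$.
\end{enumerate}
The constants are uniform over any family of groups $W_B$ which, with their standard generators and measures, are quotients of a single $(G,\mu)$.
\end{lem}

\begin{proof}
(1) Let $T=\lceil\eps r^2\rceil$. Outside an event of probability $C\eps+C/T\le C\eps$, the position moves less than $r$ during the first $T$ steps, and at least $\theta T/2$ of these steps mark a lamp. The current lamps at times $k\le k'$ agree exactly when $o.R_k^{-1}R_{k'}=o$. By Lemma \ref{l:res}, the expected number of such pairs with $k<T$, before the position has moved by $r$, is at most $CT\rho(r)$. With probability $1-\eps$ there are at most $CT\rho(r)/\eps$ of them. Cauchy--Schwarz then gives $\mathcal M_r\ge c\eps T/\rho(r)$. Now rescale $\eps$.

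(2) Let $v$ lie in a column $y\in(x_0,x_0+r/2]$. If the walk exits to the right, it first comes within $\kappa$ of $y$, at which time $v.R_k=(w,z)$ with $|z|\le\kappa$, and it ends with $\|v.R_k\|\ge r/2$. The lamp $v$ is current when $v.R_k=o$. By \eqref{e:hit} and Lemma \ref{l:res}, the probability of exiting to the right without marking $v$ is at most $C\max B/\rho(r/2)\le C|V|\max B/r$. Apply Markov's inequality to these $r|V|/2$ lamps, and argue in the same way on the left.
\end{proof}

\section{Proof of Theorems \ref{t:all} and \ref{t:regular}}

\subsection{Exponents below one}
Here $B\subset\Lambda$ and $\rho$ is unbounded. The main step is that a function which is odd in many columns grows much faster than $\rho$.

\begin{lem}\label{l:many}
There is a $C_0$ such that for every $\lambda\ge C_0$ there is an $m$ with the following property. Let $v_1,\dots,v_m$ lie in distinct columns, let $u$ be harmonic on $W_B$ and $\delta_{v_i}$-odd for all $i$, and put $A(r)=\max_{\Omega_r}|u|$. Then
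\[
A(r)\le\frac{C_0}\lambda A(r')
\]
for all large integers $r$ and all integers $r'\ge\lambda r$ with $\rho(r')\ge2\rho(r)$.
\end{lem}

\begin{proof}
In this proof $C$ and $c$ do not depend on $\lambda$, $m$ or the $v_i$, but the meaning of ``large $r$'' does. Write $v_i=(w_i,-y_i)$. Choose $b_*$ so large that all $w_i$ lie in $V_{b_*}$ and the sets
\[
T_i=\{b+y_i:b\in B,\ b>b_*\}
\]
are disjoint sets of positive integers. Put $F_i=V_{b_*}\times\{-y_i\}$. Then $v_i.R_k\in F_i$ exactly when $x_k=0$ and the tape vanishes on $T_i$. Start the walk anywhere in $\Omega_r$, and let $N_i$ be the number of such times $k<\tau_{r'}$. At these times $|u(R_k)|\le A(r')/\lambda$ if $r$ is large, by Lemma \ref{l:odd}. By optional stopping it suffices to show that
\begin{equation}\label{e:nohit}
\PP(N_1=\dots=N_m=0)\le C/\lambda.
\end{equation}

Write $\mu=\theta\mathbf u_a+(1-\theta)\mu'$ with $\mathbf u_a$ uniform on $\{1,a\}$, and call a step of the first kind a \emph{toss}. Let $\mathcal F$ record everything except the outcomes of the tosses. It determines the positions. Given $\mathcal F$, the histories of the tape at different sites are independent, and hence so are the $N_i$. We claim that with probability at least $1-C/\lambda$ the following $\mathcal F$-measurable events all occur.
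\begin{enumerate}
\item[(i)] Before leaving $[-\lambda r/2,\lambda r/2]$, the walk visits $0$, then tosses at the sites of $\bigcup T_i\cap[1,r]$ in increasing order, and then returns to $0$. Other tosses are allowed in between. Let $k_0$ be the first time this is completed.
\item[(ii)] For each site $z>r$ of $\bigcup T_i$, after first coming within $\kappa$ of $z$, the walk tosses at $z$ before its next visit to $0$.
\item[(iii)] Let $H_j$ be the maximum of $r$ and of all $|x_k|$ up to the $j$th return to $0$ after $k_0$, and let $J=\lfloor r'/\lambda\rfloor$. Then $H_J\le r'/2$, and
\[
\sum_{j\le J}\frac{\mathbf 1\{H_j\le\lambda(r\vee j)\}}{D(r\vee j)}\ge\frac12\sum_{j\le J}\frac1{D(r\vee j)}.
\]
\end{enumerate}
Indeed, summing \eqref{e:ruin} over the legs of the journey shows that (i) fails with probability at most $C(r+m\log r)/(\lambda r)$. Event (ii) fails with probability at most $\sum_zC/z\le Cm/r$. Given (i), the excursion bound shows that each of the events $H_J>r'/2$ and $H_j>\lambda(r\vee j)$ has probability at most $C/\lambda$. Markov's inequality now gives (iii).

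Assume (i)--(iii). At the $j$th return, each site of $T_i$ either has had a toss or still carries its initial value $0$. So the tape vanishes on $T_i$ with conditional probability at least $D(b_*)/D(2H_j)$. Since $D(2x)\le4D(x)$ and $D$ is monotone,
\begin{align*}
\E[N_i\mid\mathcal F]&\ge c\lambda^{-2}D(b_*)\sum_{j\le J}\frac1{D(r\vee j)}\\
&\ge c\lambda^{-3}D(b_*)(\rho(r')-\rho(r))\ge c\lambda^{-3}D(b_*)\rho(r').
\end{align*}
On the other hand, $\|v_i.R_k\|<3r'$ up to time $\tau_{r'}$. From any point of $X$, the expected number of visits to $F_i$ before reaching norm $3r'$ is at most
\[
\sum_{\zeta\in F_i}\Res(\zeta,\{\|\xi\|\ge3r'\})\le CD(b_*)\rho(r').
\]
By the Markov property, $\E N_i^2\le CD(b_*)^2\rho(r')^2$. Hence, outside another event of probability $C/\lambda$, at least half of the indices $i$ satisfy $\E[N_i^2\mid\mathcal F]\le C\lambda D(b_*)^2\rho(r')^2$. For those, the second moment method gives $\PP(N_i>0\mid\mathcal F)\ge c\lambda^{-7}$. By independence, the probability in \eqref{e:nohit} is at most $C/\lambda+(1-c\lambda^{-7})^{m/2}$. Choose $m$ large.
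\end{proof}

\begin{prop}\label{p:below}
Suppose that $B\subset\Lambda$ and $\rho\approx f$, with $f$ as in case (a) or (b) of Theorem \ref{t:regular}. Then $W_B$ satisfies the conclusion of that theorem.
\end{prop}

\begin{proof}
Since $f(2x)\le Cf(x)$, the choice of word metric is immaterial. Since $f(x)=o(x)$, the set $B$ is infinite, and Lemma \ref{l:exist} provides the slowly growing function.

Let $h$ be any nonconstant harmonic function, and consider the functions $u=\partial_{\delta_{v_1}}\cdots\partial_{\delta_{v_m}}h$ with the $v_i$ in distinct columns. The differences commute, so $u$ is $\delta_{v_i}$-odd for all $i$. Also $M_u(n)\le2^mM_h(n+C)$. Constants may now depend on $h$. If all first differences vanish, then $h$ is a function on $\Gamma$ and Lemma \ref{l:first} applies.

Suppose next that there is a largest $m\ge1$ for which some $u$ is nonzero. This $u$ does not depend on the lamps outside the columns of $v_1,\dots,v_m$. Lemma \ref{l:odd} gives $\max_{\Omega_r}|u|\ge c\rho(r)$, and the maximum is attained at an element with no lit lamps in other columns. By Lemma \ref{l:length}(2), $M_h(n_r)\ge c\rho(r)$ with $n_r=CD(2r)\rho(2r)$. By \eqref{e:rho}, $\rho(n_{r+1})\le C\rho(2r+2)\le C\rho(r)$. Hence $M_h(n)\ge c\rho(n)$ for all large $n$.

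Suppose finally that there are nonzero $u$ for all $m$. Then Lemma \ref{l:many} is available, for a suitable $u$, with any large $\lambda$.

In case (a), $\rho(\lambda r)\ge2\rho(r)$ for a large integer $\lambda$ and all large $r$. Iterating the lemma gives $A(r)\ge cr^{1-\eps}$, with $\eps$ as small as we wish. By \eqref{e:rho} we also have $D(r)\le\lambda r/\rho(r)$. So by Lemma \ref{l:length}(1) the elements of $\Omega_r$ have length at most $r^{2-\alpha+o(1)}$, and
\[
M_h(n)\ge n^{(1-\eps)/(2-\alpha)-o(1)}.
\]
For small $\eps$ this exceeds $f(n)$, because $\alpha(2-\alpha)<1$.

In case (b), let $r_{j+1}$ be the least integer with $\rho(r_{j+1})\ge K_1\rho(r_j)$, where the constant $K_1\ge2$ is large enough to force $f(r_{j+1})\ge2f(r_j)$. Then $\rho(r_{j+1})\le2K_1\rho(r_j)$, and $r_{j+1}/r_j\to\infty$ by slow variation. The lemma gives $A(r_j)\ge c(\lambda/C_0)^j$, and for large $\lambda$ this yields $A(r)\ge cf(r)^{K^2}$. As $D(r)\le Cr^2$, the elements of $\Omega_r$ have length $o(r^4)$. Therefore $M_h(r^4)\ge cf(r)^{K^2}\ge cf(r^4)$.
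\end{proof}

\subsection{Almost linear growth}
The inequality $\alpha(2-\alpha)<1$ leaves no room at $\alpha=1$. Here we pass to a diagonal product, a device used in \cite{BZc} to prescribe the speed of random walk.

Take positive integers $d_1<d_2<\cdots$ and $b_1,b_2,\dots$. Put $\beta_s=b_s+d_s$ and $D_s=2^{d_s}$, and assume that $b_{s+1}\ge4\beta_s$. Starting from $I_0=\emptyset$, choose $I_s\subset[b_s,\beta_s)$ so that $B_s=I_{s-1}\cup I_s$ is a complete system of residues modulo $d_s$. This is possible because $I_{s-1}$ lies in an interval of length $d_{s-1}<d_s$. Let $B=\bigcup I_s$. Restriction of patterns to $B_s$ commutes with the action of $\Gamma$. So it induces a homomorphism $\pi_s:W_B\to W_{B_s}$, which adds modulo $2$ the states of the lamps that it identifies. In this subsection
\[
G=W_B\Big/\bigcap_s\ker\pi_s.
\]

\begin{lem}\label{l:diag}
If $\beta_s\le r<b_{s+1}/2$, then every element of $\Omega_r$ has length at most $CrD_s$ in $G$. Every nonconstant harmonic function on $G$ has $\max_{\Omega_r}|h|\ge c_hr$ for all large $r$.
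\end{lem}

\begin{proof}
We show by induction on $s$ that a lamp configuration $\omega$, with columns in $[-r,r]$ and patterns supported in $I_1\cup\dots\cup I_s$, has length at most $Cr(1+D_1+\dots+D_s)$ in $G$. The case $s=0$ is clear.

Cut the columns into windows $[y,y+\beta_s)$. For each window and each of the $D_s$ tapes of period $d_s$, write that tape on $[y,y+2\beta_s)$, sweep the window, and erase the tape. In each column every pattern on $B_s$ is displayed exactly once, and all displayed patterns vanish on $I_j$ for $j>s$. At total cost $CrD_s$ we can thus produce an $\omega'$, of the same kind as $\omega$, with $\pi_s(\omega')=\pi_s(\omega)$.

Let $\omega''$ be the image of $\omega-\omega'$ under the map that sets the $I_s$-coordinates of each pattern to zero. For $i<s$, the configurations $\omega''$ and $\omega-\omega'$ have the same image under $\pi_i$. For $i\ge s$ both images are linear functions of $\pi_s(\omega-\omega')=0$. So $\omega-\omega'=\omega''$ in $G$, and the induction hypothesis applies to $\omega''$. This proves the first claim.

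Let $\iota\ne1$ be in the kernel of $G\to(\Z/2)^2\wr\Z$. It is a finite configuration with an even number of lit lamps in each column, so $\pi_s(\iota)=1$ for all large $s$. Conjugation by $g$ shifts columns by $x(g)$, and the columns of each $W_{B_s}$ are finite. Hence the centraliser of $\iota$ is a finite index subgroup of $\ker x$. If $\partial_\iota h\ne0$ for some such $\iota$, use Lemma \ref{l:odd}. Otherwise use Lemma \ref{l:first}.
\end{proof}

We construct the matching harmonic function as a limit of rescaled exit expectations, as in \cite{MY}, but we count only exits at which many lamps are lit. By a dyadic number we mean a power of $2$.

\begin{lem}\label{l:rich}
Let $q$ be positive and nondecreasing. Suppose that for each large dyadic $r$ there is an index $s(r)$ such that, in $W_{B_{s(r)}}$,
\[
\PP(\mathcal M_r<rq(r))\le\eps(r),\qquad\text{where }\sum_{r\text{ dyadic}}\eps(r)<\infty.
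\]
Then $G$ has a nonconstant harmonic function with $M_h(n)\le Cr$ whenever $r$ is large and dyadic and $n<rq(r)/4$.
\end{lem}

\begin{proof}
Call $g$ \emph{rich at $r$} if $\pi_{s(r)}(g)$ has at least $rq(r)/4$ lit lamps in the columns $1,\dots,4r$. Let $\chi(g)$ be $-1$ or $1$ according to whether the lamp $o$ is lit in $\pi_1(g)$ or not. Let $\iota=\delta_o\delta_{(e_b,0)}$ for some $b\in I_1$. Left multiplication by $\iota$ changes the sign of $\chi$ and preserves richness. For an $r_1$ to be chosen, define on $\Omega_L$
\[
h_L(g)=L\,\E_g\big[\chi(R_{\tau_L});\ x_{\tau_L}>0,\ R_{\tau_L}\text{ is rich at all dyadic }r\in[r_1,L/8]\big].
\]
This function is $\iota$-odd, harmonic in the interior, and bounded by $L$. The centraliser of $\iota$ has finite index in $\ker x$, so Lemma \ref{l:odd} gives $|h_L|\le C$ where $x=0$. Stopping at $x=0$ and using \eqref{e:ruin}, we get
\begin{equation}\label{e:lin}
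|h_L(g)|\le C(1+\max(x(g),0)),
\end{equation}
with $C$ independent of $L$ and $r_1$. Let $r\in[r_1,L/8]$ be dyadic. An element of length less than $rq(r)/4$ is not rich at $r$, and the walk from it cannot become rich at $r$ before visiting $\{x\le4r+\kappa\}$. Stopping there and using \eqref{e:lin} gives $|h_L(g)|\le Cr$. So a subsequence of the $h_L$ converges to an $\iota$-odd harmonic function $h$ with the required growth.

It remains to see that $h\ne0$. Start from $t^y$, with $\kappa<y<r_1$. By \eqref{e:lin}, the paths that visit $\{x\le\kappa\}$ contribute at most $C$ in absolute value to $h_L(t^y)$. The other paths form an event $E$ of probability at least $(y-\kappa)/L$, on which $\chi=1$.

Fix $r$, and consider the part of the walk from the first time that $x\ge2r$ until it has moved a further distance $r$. By \eqref{e:ruin} and the Markov property, the probability that $E$ occurs and this part marks fewer than $rq(r)$ lamps is at most $(Cy/r)\,\eps(r)\,(Cr/L)$. If it marks at least that many, then by Chebyshev's inequality $R_{\tau_L}$ is rich at $r$ except with conditional probability $C/r$. Therefore
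\[
h_L(t^y)\ge y-C-Cy\sum_{r\ge r_1\text{ dyadic}}(\eps(r)+1/r).
\]
This is at least $1$ if we take $y$ large and then $r_1$ large.
\end{proof}

\begin{prop}\label{p:linear}
Let $\ell$ be continuous, nondecreasing, unbounded and slowly varying, with $f_0(x)=x/\ell(x)$ strictly increasing. Let $\mathcal N\subset\N$ be infinite. Then $b_s$ and $d_s$ can be chosen so that, on every Cayley graph of $G$, some nonconstant harmonic function has $M_h\le Cf_0$, and every one has $\limsup_{n\in\mathcal N}M_h(n)/f_0(n)>0$.
\end{prop}

\begin{proof}
Write $f_0^{-1}(r)=rq(r)$. Then $q=\ell\circ f_0^{-1}$ is nondecreasing, unbounded and slowly varying. Put $b_1=1$ and $d_0=0$. Given $b_s$ and $d_{s-1}$, let $K_s=s^8D_{s-1}^2$, take $n_s\in\mathcal N$, and put
\[
b_{s+1}=\lceil f_0(n_s)\rceil,\qquad d_s=\lfloor\log_2\ell(n_s)\rfloor.
\]
We take $n_s$ so large that
\[
d_s>d_{s-1},\qquad\beta_s\le D_s,\qquad D_s^4\le b_{s+1},\qquad q(K_sb_{s+1})\le4D_s.
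\]
Apply Lemma \ref{l:diag} with $r=\lfloor cf_0(n_s)\rfloor$. If $c$ is small enough, depending on the word metric, we get $M_h(n_s)\ge c_hf_0(n_s)$ for all large $s$.

For the upper bound it suffices to verify the hypothesis of Lemma \ref{l:rich} for $q/16$. If $D_s^4\le r\le K_sb_{s+1}$, take $s(r)=s$. By Lemma \ref{l:mark}(2), $\mathcal M_r\ge rD_s/4\ge rq(r)/16$ except with probability $CD_s^2/r\le Cr^{-1/2}$.

If $K_sb_{s+1}<r<D_{s+1}^4$, take $s(r)=s+1$. We have $2^{|I_s|}\ge D_s/D_{s-1}$, and $I_{s+1}$ omits at most $d_s$ integers of $[b_{s+1},\beta_{s+1})$. So the function $\rho$ of the set $B_{s+1}$ satisfies
\[
\rho(r)\le\beta_s+(b_{s+1}+d_s+1)\frac{D_{s-1}}{D_s}+\frac r{D_{s+1}}\le Cb_{s+1}\frac{D_{s-1}}{D_s}+r^{3/4}.
\]
By slow variation, $q(r)\le CD_s(r/b_{s+1})^{1/2}$. Lemma \ref{l:mark}(1) with $\eps^2=q(r)\rho(r)/r$ shows that $\mathcal M_r\ge rq(r)$ except with probability
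\[
CD_{s-1}^{1/2}(b_{s+1}/r)^{1/4}+Cr^{-1/9}.
\]
The first term has sum at most $Cs^{-2}$ over dyadic $r>K_sb_{s+1}$. Hence the exceptional probabilities are summable.
\end{proof}

\subsection{Eligible growth rates}
It remains to fit the parameters to a given $f$. See \cite{BGT} for the standard facts on regular variation.

\begin{proof}[Proof of Theorem \ref{t:regular}]
In cases (a) and (b), by Proposition \ref{p:below} we need only find $B\subset\Lambda$ with $\rho\approx f$. Since $f(y)/y\le Cf(x)/x$ for $y\ge x$, the function $f$ is comparable to a concave increasing $f_1$ with $f_1(0)=0$ and right derivative $f_1'\le1$. Go through the elements $\lambda_1<\lambda_2<\cdots$ of $\Lambda$, and put $\lambda_k$ in $B$ whenever this keeps $1/D(\lambda_k)\ge f_1'(\lambda_k)$. Then $1/D\ge f_1'$ everywhere, so $\rho\ge f_1$.

For the other direction let $a_k=\lambda_k/D(\lambda_k)$, and let $k\ge2$. If $\lambda_k\in B$ then $a_k\le\frac34a_{k-1}$. Otherwise
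\[
a_k\le2\lambda_kf_1'(\lambda_k)\le8(f_1(\lambda_k)-f_1(\lambda_{k-1})).
\]
Summing gives $\rho(x)\le2+\sum_{\lambda_k\le x}a_k\le Cf_1(x)$ for $x\ge1$.

In case (c), take the group $\Z$ if $\ell$ is bounded. Otherwise note that $\ell(x\ell(x)^j)\le C^j\ell(x)$. Let $d_s=Ks$ for a large integer $K$, and let $b_s$ be the least integer with $\ell(b_s)\ge D_s$. Then $\ell(b_s)\approx D_s$, and for $K$ large enough $d_s\le b_s$ and $b_{s+1}\ge8b_s$. So the diagonal product $G$ is defined. By Lemma \ref{l:diag}, applied with $r$ enlarged by a factor of at most $4$, the elements of $\Omega_r$ have length at most $Cr\ell(r)$. Thus every nonconstant harmonic function has $M_h(Cr\ell(r))\ge c_hr$.

For $b_sD_s^2\le r<b_{s+1}D_{s+1}^2$ take $s(r)=s$. In this range $\ell(r)\le CD_s$. By Lemma \ref{l:mark}(2), $\mathcal M_r\ge cr\ell(r)$ except with probability $Cb_sD_s/r$, and the sum of these probabilities over dyadic $r$ is at most $C\sum1/D_s$. Lemma \ref{l:rich} gives a nonconstant harmonic function with $M_h(cr\ell(r))\le Cr$. Since $f(r\ell(r))\approx r$ and $f(2x)\le2f(x)$, both bounds have the required form.
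\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
By the maximum principle, $M_h(n)$ is attained on the sphere of radius $n$. So (1) is impossible if $\liminf f=0$. If $f(n)/n\to\infty$, a Lipschitz harmonic function violates (2). This proves necessity.

If $0<\liminf f<\infty$, take $\Z/2\wr\Z^3$. It has nonconstant bounded harmonic functions for every generating set \cite{KV}, and (2) follows from the maximum principle. If $0<\liminf f(n)/n<\infty$, take $\Z$.

Assume now that $f\to\infty$ and $\liminf f(n)/n=0$, and normalise so that $f\ge e$. Let $\alpha=\liminf\log f(n)/\log n\in[0,1]$. We shall find $f_0\le f$, with equality on an infinite set $\mathcal N$, to which Theorem \ref{t:regular} or Proposition \ref{p:linear} applies. This suffices. Clause (1) is then immediate, and a function as in (2) has $M_h(n)=o(f_0(n))$ along $\mathcal N$, so it is constant.

If $\alpha=0$, let $f_0(x)=\exp\gamma(\log x)$, where
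\[
\gamma(y)=\inf_{n\ge2}\ \log f(n)\cdot\max(1,y/\log n).
\]
Then $\gamma$ is nondecreasing and unbounded, and $\gamma(y)/y$ decreases to $0$. So $f_0$ satisfies (b) with $K=2$, and $f_0\le f$ on the integers $n\ge2$. There are infinitely many $n'$ at which $\log f(n')/\log n'$ is smaller than all its earlier values. If $n$ minimises $f$ on $[n',\infty)$, then $f(j)\ge f(n)$ for $j\ge n$, and $\log f(j)/\log j\ge\log f(n)/\log n$ for $2\le j\le n$. Hence $f_0(n)=f(n)$.

If $\alpha>0$ we use the classical construction of a lower proximate order. Put $\phi(\log n)=\log f(n)-\alpha\log n$, so that $\liminf\phi(y)/y=0$. Fix $\alpha>\eps_1>\eps_2>\dots\to0$. We build a continuous piecewise linear $\gamma\le\phi$, beginning with a line of slope $-\eps_1$ below $\phi$. Suppose that $\gamma$ is following a ray of slope $-\eps_k$ which stays below $\phi$. Far enough along it, the ray of slope $-\eps_{k+1}$ issuing from the current point also stays below $\phi$. From such a point continue with slope $\eps_{k+1}$, or with slope $0$ if $\liminf\phi=-\infty$, for as long as this remains true. It cannot remain true forever, and at the last moment the ray of slope $-\eps_{k+1}$ touches the graph of $\phi$. Follow that ray at least a unit of time beyond the point of contact, and repeat.

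The function $f_0(x)=x^\alpha\exp\gamma(\log x)$ is strictly increasing and regularly varying of index $\alpha$. It is at most $f$, with equality infinitely often. If $\alpha<1$ it satisfies (a). If $\alpha=1$ then $\liminf\phi=-\infty$, so $\gamma$ is nonincreasing and unbounded, and Proposition \ref{p:linear} applies.
\end{proof}

\section{Proof of Theorem \ref{t:gen}}\label{s:gen}

The group is a product $G=W_{B^1}\times W_{B^2}$. Each factor resembles a lamplighter group at some scales, but at every scale the walk lights many lamps in at least one factor.

We may assume that $\psi$ is nondecreasing. Let $\rho_i$ be the function $\rho$ of $B^i$. We build the two sets along the integers, in phases of types $0,1,0,2,0,1,0,2,\dots$. In a phase of type $0$ every integer is put in both sets. In a phase of type $i\in\{1,2\}$ no integer is put in $B^i$, and every integer is put in the other set. Along a run of consecutive elements of $B^i$, the function $\rho_i$ increases by at most $1$. We continue each phase of type $0$ until $\rho_1(r),\rho_2(r)\le\log r$. This ensures that
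\begin{equation}\label{e:min}
\min(\rho_1(r),\rho_2(r))\le1+\log r\qquad\text{for all large }r.
\end{equation}

Consider a phase of type $i$ that begins at $j$, and let $r$ be half of its right endpoint. By Lemmas \ref{l:length}(3) and \ref{l:first}, each nonconstant harmonic function on $W_{B^i}$ satisfies $M_h(C'r)\ge c_hr/C'$ once $r$ is large. Here $C'$ depends only on $B^i\cap[1,j]$, and $c_h$ does not depend on the phase. We make the phase so long that $\psi(C'r)\ge jC'^2$. Then
\begin{equation}\label{e:factor}
\text{on each factor, a harmonic $h$ with $M_h(n)=O(n/\psi(n))$ is constant.}
\end{equation}

\subsection{Independent coordinates}
Let $S=\{a_i,\sigma_i,t_i^{\pm1}:i=1,2\}$. Let $P_i$ be the averaging operator of the $i$th factor and $\Delta_i=I-P_i$. Suppose that $(\Delta_1+\Delta_2)h=0$ and $M_h(n)=O(n/\psi(n))$. We use a smoothing argument from \cite{BDKY}.

For $\lambda\ge1$ we have $h=e^{-\lambda\Delta_1}e^{-\lambda\Delta_2}h$, the series converging absolutely. With $p_\lambda(j)=e^{-\lambda}\lambda^j/j!$ this gives
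\[
\Delta_1^3h=-\sum_{j,k}\partial_\lambda^3p_\lambda(j)\,p_\lambda(k)\,P_1^jP_2^kh.
\]
Now $|P_1^jP_2^kh(g)|\le C(1+|g|+j+k)$ and $\sum_j(\partial_\lambda^3p_\lambda(j))^2/p_\lambda(j)=6\lambda^{-3}$. By Cauchy--Schwarz, $|\Delta_1^3h(g)|\le C\lambda^{-3/2}(|g|+\lambda)$. Hence $\Delta_1^3h=0$.

Suppose that $\Delta_1^kh=0$ for some $k\ge1$. Then $\Delta_1^{k-1}h$ is harmonic in each variable separately, so by \eqref{e:factor} it is a constant $c_0$. If $k\ge2$, the sublinear function $u=\Delta_1^{k-2}h$ satisfies $P_1^ju=u-jc_0$ for all $j$, which forces $c_0=0$. Descending from $k=3$, we find that $h$ is constant. This proves (1).

\subsection{Correlated coordinates}
Let $F=\langle a_1,\sigma_1,a_2,\sigma_2\rangle\cong(\Z/2)^4$. For a large integer $N$ put
\[
S_\eps=\big\{k\,t_1^it_2^j\,k':\ k,k'\in F,\ \pm(i,j)\in\{(1,1),(1,2),(N,N)\}\big\}.
\]
This is a symmetric generating set. Since $i,j\ne0$, the elements listed are distinct. So a step of simple random walk consists of independent uniform choices of $k$, $(i,j)$ and $k'$. Every step marks a lamp in each factor, and Lemma \ref{l:mark} applies to both projections.

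The pair of positions $\xx_k=(x^1_k,x^2_k)$ is a walk on $\Z^2$ whose correlation coefficient $\varrho<1$ tends to $1$ as $N\to\infty$. Let $T$ be its exit time from the quadrant $Q=\{x^1,x^2\ge1\}$. By Denisov and Wachtel \cite[Theorem 1 and \S2]{DW}, there is a function $\Phi$ on $Q$ with
\[
\Phi(\xx)=\E_\xx[\Phi(\xx_1);T>1],\qquad0<\Phi(\xx)\le C|\xx|^{1+\delta},\qquad1+\delta=\frac\pi{\arccos(-\varrho)}.
\]
Positivity holds on all of $Q$ because the steps $(1,1)$ lead from any point deep into the quadrant. We choose $N$ so that $\delta>0$ is small. Let $\hat\PP$ be the Doob transform by $\Phi$ of the walk on $G$ killed at time $T$. Under $\hat\PP$ the factors $k,k'$ of the steps are still uniform, and independent of each other and of the positions.

\begin{lem}\label{l:strip}
For $i=1,2$, $r\ge1$ and $\xx\in Q$,
\[
\Phi(\xx)\,\hat\PP_\xx(x^i_k\le r\text{ for some }k\ge0)\le Cr|\xx|^\delta.
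\]
Moreover, $x^i_k\to\infty$ almost surely under $\hat\PP$.
\end{lem}

\begin{proof}
Let $L\ge x^i$. Under the original law, $x^i_k$ leaves $(0,2L)$ after an expected time of at most $Cx^iL$, and does so at the top with probability at most $Cx^i/L$. By Doob's $L^2$ inequality,
\begin{equation}\label{e:half}
\PP_\xx(\xx_k\text{ moves distance $L$ before }x^i_k\le0)\le Cx^i/L.
\end{equation}
Optional stopping with $L=|\xx|$ improves the bound on $\Phi$ to $\Phi(\xx)\le Cx^i|\xx|^\delta$. Let $\tau$ be the first time that $x^i_k\le r$. The left side in the lemma equals $\E_\xx[\Phi(\xx_\tau);\tau<T]$, which is at most $Cr\,\E_\xx|\xx_\tau|^\delta$. This is at most $Cr|\xx|^\delta$, by \eqref{e:half} and $\delta<1$.

It follows that the $\hat\PP_\xx$-probability of visiting $\{x^i\le r\}$ after time $k$ is at most $Cr\,\E_\xx[|\xx_k|^\delta;T>k]/\Phi(\xx)$. Since $\PP_\xx(T>k)=O(k^{-1/2})$, Cauchy--Schwarz shows that this is $O(k^{\delta/2-1/4})$, which tends to $0$.
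\end{proof}

Thus under $\hat\PP$ every column eventually stops changing. For each large dyadic $r$ choose $i(r)$ attaining the minimum in \eqref{e:min}. Let $\mathcal G$ be the event that, for every dyadic $r\ge r_1$, the final configuration of the factor $i(r)$ has at least $r^{2-9\delta}$ lit lamps in the columns $1,\dots,3r$.

\begin{lem}\label{l:good}
If $r_1$ is large enough, then $\hat\PP_{t_1t_2}(\mathcal G)>0$.
\end{lem}

\begin{proof}
Fix $r$ and let $i=i(r)$. Under the original law, wait until $|\xx_k|\ge r$. By \eqref{e:half} this happens before $T$ with probability at most $C/r$. Continue until $x^i$ has moved a further distance $r$, and call this time $\tau$. Let $E$ be the event that this second part of the walk marks fewer than $r^{2-8\delta}/(1+\log r)$ lamps of the factor $i$.

Condition on the first part. By Lemma \ref{l:mark}(1), $E$ has probability at most $Cr^{-4\delta}$. The duration of the second part has second moment at most $Cr^4$, so $\E|\xx_\tau|^4\le Cr^4$. By Cauchy--Schwarz,
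\[
\hat\PP(E)=\frac{\E[\Phi(\xx_\tau);E,\ \tau<T]}{\Phi(1,1)}\le\frac Cr\cdot r^{1+\delta}\cdot r^{-2\delta}=Cr^{-\delta}.
\]
Under $\hat\PP$ the lamps marked in the second part lie in the columns $1,\dots,3r$, and their final states are conditionally independent and uniform. So the requirement at $r$ fails with probability at most $Cr^{-\delta}$. Sum over dyadic $r\ge r_1$.
\end{proof}

Define $H(g)=\Phi(\xx(g))\hat\PP_g(\mathcal G)$ if $\xx(g)\in Q$, and $H(g)=0$ otherwise. The event $\mathcal G$ is invariant under the time shift, so $H$ is harmonic at every $g$ with $\xx(g)\in Q$. Moreover, $H(g)$ does not depend on the tapes $\eta_1,\eta_2$ of $g$ at nonpositive sites, since patterns are read to the right of the position. Put
\[
h(g)=\chi(g)H(g),\qquad\chi(g)=\prod_{i=1,2}\ \prod_{-N<y\le0}(-1)^{\eta_i(y)}.
\]
A step inside $Q$ does not change $\chi$, so $h$ is harmonic at $g$ when $\xx(g)\in Q$.

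Suppose that $\xx(g)\notin Q$, so that $h(g)=0$. If no neighbour of $g$ has its position in $Q$, there is nothing to check. Otherwise $-N<x^i(g)\le0$ for some $i$. The map $s\mapsto a_is$ is a bijection of $S_\eps$. For $s$ with $\xx(gs)\in Q$, the elements $gs$ and $ga_is$ differ only in the tape $\eta_i$ at the site $x^i(g)$, because both lamp switches of the step read the tape strictly to the right of that site. Hence $h(ga_is)=-h(gs)$ for all $s\in S_\eps$, and $h$ is harmonic at $g$ as well.

By Lemma \ref{l:good}, $h(t_1t_2)\ne0=h(1)$. Finally, let $|g|\le n$, and let $r\ge r_1$ be the least dyadic number with $r^{2-9\delta}>n$. The element $g$ has at most $n$ lit lamps, so $\mathcal G$ can occur only if the walk from $g$ visits $\{x^{i(r)}\le3r\}$. Lemma \ref{l:strip} gives
\[
|h(g)|\le Crn^\delta\le Cn^{\delta+1/(2-9\delta)}.
\]
The exponent is less than $\frac12+\eps$ when $N$ is large. This proves (2), and with it Theorem \ref{t:gen}.\qed

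\end{document}
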